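\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pGH}{\overset{pGH}{\longrightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}

\title[Collapsing to a ray, torus orbits, dimension at the tip]{Collapsing to a ray, torus orbits, dimension at the tip for manifolds with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{KPT}, Kapovitch, Petrunin and Tuschmann consider metrics on $S^2\times\bR^2$ with almost non-negative sectional curvature which collapse to a ray, and whose blow-up at an interior point of the ray is $S^2\times S^1\times\bR$. They ask whether the blow-up at the tip, taken at the same scale, must have dimension at least $3$. We prove the following.

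(1) The answer is no, even for non-negative sectional curvature. The blow-up at the tip can be the half-strip $[0,\pi]\times\bR_+$. More generally, on $F\times\bR^2$ it can be $(F/T)\times\bR_+$, for any closed non-negatively curved manifold $F$ and any torus $T$ of isometries of $F$.

(2) On $S^2\times\bR^2$, the dimension $2$ is the smallest possible for non-negatively curved metrics. For simply connected $F$ and a maximal torus $T$, the dimension $1+\dim F/T$ is the smallest possible for rotationally symmetric metrics with almost non-negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

When manifolds with a lower sectional curvature bound collapse to a closed Riemannian manifold, they fiber over it \cite{Y91}. Much less is known near the boundary of a limit space, and the simplest limit space with boundary is the ray $\bR_+=[0,\infty)$. The topology of such a collapse was studied in dimension $3$ by Shioya and Yamaguchi \cite{SY}, and in dimension $4$ by Yamaguchi \cite{Y4}. This paper is about its geometry at the scale of the fibers.

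Kapovitch, Petrunin and Tuschmann \cite{KPT} conjectured that the fundamental group of an almost non-negatively curved manifold has a nilpotent subgroup, of index bounded in terms of the dimension, whose torsion is central. They named collapsing to a ray as the obstacle to their approach, and they isolated a test question, which we now recall.

Let $F$ be a closed connected Riemannian manifold and let $S^1=\bR/2\pi\bZ$. We consider complete manifolds $M_n=(F\times\bR^2,g_n)$, points $p_n,q_n\in M_n$ with $|p_nq_n|=1$, and positive numbers $\eps_n\to0$, $\lambda_n\to\infty$ such that
\begin{equation}\label{eq:ray}
\sec(M_n)\ge-\eps_n,\qquad (M_n,p_n)\pGH(\bR_+,0),
\end{equation}
\begin{equation}\label{eq:neck}
(\lambda_nM_n,q_n)\pGH(F\times S^1\times\bR,q).
\end{equation}
Here $\lambda M$ is $M$ with its distances multiplied by $\lambda$, and the last space has the product metric. By a \emph{tip limit} we mean any subsequential pointed limit of $(\lambda_nM_n,p_n)$.

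\begin{ques}[{\cite[Section 6.1]{KPT}}]\label{ques}
Let $F$ be the round sphere $S^2$.
\begin{enumerate}
\item[(i)] Can $(\bR_+,0)$ be a tip limit?
\item[(ii)] Does every tip limit have dimension at least $3$?
\item[(iii)] Which spaces are tip limits?
\end{enumerate}
\end{ques}

The product of a small sphere and a thin rounded cone has the tip limit $S^2\times\bR_+$, of dimension $3$. In this example the circle, which bounds a disk, disappears at the tip. The sphere carries the homology of $M_n$, and it keeps its shape. Our first theorem shows that the sphere can collapse too.

\begin{thm}\label{thm:example}
Let $F$ be a closed connected manifold with $\sec\ge0$, and let $T\subset\Isom(F)$ be a torus. There are complete metrics $g_n$ on $F\times\bR^2$ with $\sec\ge0$, and $p_n,q_n,\lambda_n$ satisfying \eqref{eq:ray} and \eqref{eq:neck}, such that
\begin{equation}\label{eq:tip}
(\lambda_nM_n,p_n)\pGH\big((F/T)\times\bR_+,(\bar x,0)\big)
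\end{equation}
for some $\bar x\in F/T$. For $F=S^2$ and $T=SO(2)$ the tip limit is the flat half-strip $[0,\pi]\times\bR_+$. So the answer to Question \ref{ques}(ii) is no.
\end{thm}

These metrics come from Cheeger's quotient construction \cite{Ch}. For $F=S^2$ they belong to the family described by Gromoll and Tapp \cite{GT}. What we add is the choice of the parameters and the computation of the limits.

The next two theorems say that the drop in dimension is optimal in two classes of metrics which contain the examples.

\begin{thm}\label{thm:dim4}
Let $F=S^2$, and assume \eqref{eq:ray}, \eqref{eq:neck} and $\sec(M_n)\ge0$. Then every tip limit has dimension at least $2$.
\end{thm}

We call the sequence \emph{rotationally symmetric} if each $M_n$ has an isometric circle action whose fixed point set is a closed connected submanifold $\Sigma_n\subset B(p_n,\frac14)$ of codimension two.

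\begin{thm}\label{thm:sym}
Let $F$ be simply connected, and let $T$ be a maximal torus of $\Isom(F)$. Assume \eqref{eq:ray} and \eqref{eq:neck}, and assume that the sequence is rotationally symmetric. Then every tip limit $X$ satisfies
\begin{equation}\label{eq:lower}
\dim X\ge1+\dim F/T.
\end{equation}
Equality holds for the metrics of Theorem \ref{thm:example}.
\end{thm}

\begin{remark}
Theorem \ref{thm:example} settles part (ii) of Question \ref{ques}. Theorems \ref{thm:dim4} and \ref{thm:sym} give a negative answer to part (i) only for non-negatively curved or rotationally symmetric metrics. We do not settle part (i) in general, and for part (iii) we only give examples (see Remark \ref{rem:other}). The conjecture on central torsion is not decided here.
\end{remark}

\textbf{About the proofs}

In the product example, the curves in $F\times S^1$ which are filled by disks are the circles $\{x\}\times S^1$. For Theorem \ref{thm:example} we fill in helices instead. Each helix goes once around $S^1$ and many times around an orbit of $T$. Far from the tip the metric hardly depends on this choice. Near the tip the helices become short, and this collapses the $T$-orbits as well as the circle. We make the opening angle so small that the helices are still short at any bounded rescaled distance from the tip.

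Theorem \ref{thm:dim4} follows from the classification in \cite{GT}. For Theorem \ref{thm:sym} we pass to $M_n/S^1$, where $\Sigma_n$ is the boundary, and use Perelman's concavity of the distance to the boundary. This way of using a fixed point set of codimension two goes back to Grove and Searle \cite{GS}. It shows that geodesics normal to the boundary diverge by at most a factor $2$ between $p_n$ and $q_n$. The estimate is multiplicative, so it survives the rescaling by $\lambda_n$, however large $\lambda_n$ is.

Section 2 collects the known results that we use. Section 3 contains the examples. Sections 4 and 5 contain the proofs of Theorems \ref{thm:dim4} and \ref{thm:sym}.

\section{Preliminaries}

\subsection{Quotients, limits and dimension}
We refer to \cite{BGP} for Alexandrov spaces. A map is a \emph{submetry} if it sends each closed ball onto the closed ball of the same radius about the image of the center. The projection of a complete Riemannian manifold to its quotient by a closed group of isometries is a submetry, and the quotient inherits the lower curvature bound.

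In a $k$ dimensional Alexandrov space, the largest number of $\delta$-separated points in a fixed ball is comparable to $\delta^{-k}$ as $\delta\to0$. We will bound dimensions from below by producing separated sets.

\begin{prop}[{\cite[Section 3]{FY}}]\label{prop:equiv}
Let $(X_n,x_n)\pGH(X,x)$ be proper metric spaces, and let $G_n\subset\Isom(X_n)$ be closed subgroups. Along a subsequence, $(X_n,G_n,x_n)$ converges in the equivariant sense to $(X,G,x)$ for a closed subgroup $G\subset\Isom(X)$, and the pointed spaces $X_n/G_n$ converge to $X/G$.
\end{prop}

Each element of $G$ is a limit of elements of $G_n$. So $G$ is abelian if the $G_n$ are, and a limit of $G_n$-invariant $1$-Lipschitz functions is $G$-invariant.

\subsection{Distance to the boundary}

\begin{prop}[{Perelman; see \cite[Theorem 3.3.1]{Pet}}]\label{prop:concave}
Let $\eps>0$, and let $Y$ be a finite dimensional Alexandrov space with curvature $\ge-\eps$ and non-empty boundary. Put $u=\operatorname{dist}(\partial Y,\cdot)$ and $\varphi=\sinh(\sqrt\eps\,u)/\sqrt\eps$. Then along every unit speed minimizing geodesic $\gamma$,
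\begin{equation}
(\varphi\circ\gamma)''\le\eps\,\varphi\circ\gamma
\end{equation}
in the sense of distributions.
\end{prop}

\subsection{Non-negative curvature on $S^2\times\bR^2$}

\begin{prop}[\cite{GT}]\label{prop:GT}
Every complete metric with $\sec\ge0$ on $S^2\times\bR^2$ is isometric to a Riemannian quotient $(S\times P\times\bR)/\bR$. Here $S$ is a Riemannian $2$-sphere and $P$ is a complete Riemannian plane. The group $\bR$ acts on $S$ and on $P$ by the flows of Killing fields, which may be zero, and on the last factor by translations.
\end{prop}

\section{Collapsing to a ray, torus orbits}

In this section we prove Theorem \ref{thm:example}. We first build the rescaled manifolds $N_n=\lambda_nM_n$, for $n\ge3$.

\subsection{The metrics}
Identify $T$ with $(\bR/2\pi\bZ)^k$, and define a homomorphism $\psi_n:S^1\to T$ by
\[
\psi_n(s)=(ns,n^2s,\dots,n^ks).
\]

\begin{lem}\label{lem:dense}
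There is a constant $C_1$, independent of $n$, with the following property. For every $a\in T$ there is $s\in[0,4\pi/n]$ such that
\[
d_F(\psi_n(s)x,\,ax)\le C_1/n\quad\text{for all }x\in F.
\]
\end{lem}

\begin{proof}
Write $a=(a_1,\dots,a_k)$. For $j=1,\dots,k$ in turn, choose $s_j\in[0,2\pi n^{-j})$ such that
\[
n^j(s_1+\dots+s_j)\equiv a_j\pmod{2\pi}.
\]
Put $s=s_1+\dots+s_k$, so that $0\le s\le4\pi/n$. Modulo $2\pi$, the number $n^js-a_j$ equals $n^j\sum_{i>j}s_i$, which lies in $[0,4\pi/n]$. The action $T\times F\to F$ is Lipschitz, and the lemma follows.
\end{proof}

The concave function $\min\{r,(1+r)/n\}$ has a single corner, at $r=1/(n-1)$. Convolve it with an even mollifier of small support. We obtain a smooth concave function $f_n$ on $[0,\infty)$, positive for $r>0$, such that $f_n(r)=r$ near $0$ and
\begin{equation}\label{eq:f}
f_n(r)\le\frac{1+r}{n},\quad\text{with equality for }r\ge1.
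\end{equation}
The plane $P_n=(\bR^2,dr^2+f_n(r)^2d\theta^2)$ is smooth and complete, and it has non-negative curvature.

Let $S^1$ act on the Riemannian product $F\times P_n\times S^1$ by
\begin{equation}\label{eq:action}
s\cdot\big(x,(r,\theta),z\big)=\big(\psi_n(s)x,\,(r,\theta+s),\,z+s\big).
\end{equation}
The action is isometric, and it is free because of the last factor. Let $N_n$ be the quotient, and write $[x,(r,\theta),z]$ for its points. It is complete, and $\sec(N_n)\ge0$ by O'Neill's formula. The slice $\{z=0\}$ meets each orbit exactly once, transversally. Hence $N_n$ is diffeomorphic to $F\times\bR^2$.

On the set $\{r>0\}$ we may use the slice $\{\theta=0\}$ instead. It identifies this part of $N_n$ with $F\times S^1\times(0,\infty)$. Let $h$ be the product metric on $F\times S^1$, and let $W_n$ be the Killing field of the action $s\cdot(x,z)=(\psi_n(s)x,z+s)$. The orbits of \eqref{eq:action} are tangent to $W_n+\partial_\theta$. Removing the component along this field, we find that the metric of $N_n$ is $dr^2+h_r$, where
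\begin{equation}\label{eq:hr}
h_r(\xi,\xi)=h(\xi,\xi)-\frac{h(\xi,W_n)^2}{|W_n|_h^2+f_n(r)^2}.
\end{equation}
Put $A_n=\max|W_n|_h\ge1$. By \eqref{eq:hr},
\begin{equation}\label{eq:pinch}
\Big(1-\frac{A_n^2}{f_n(r)^2}\Big)h\le h_r\le h.
\end{equation}

Fix $x_0\in F$, and set
\begin{equation}
\begin{gathered}
\lambda_n=n^2A_n,\qquad M_n=\lambda_n^{-1}N_n,\\
p_n=[x_0,(0,0),0],\qquad q_n=[x_0,(\lambda_n,0),0].
\end{gathered}
\end{equation}
The function $r$ is $1$-Lipschitz on $N_n$, and the radial curves have unit speed. So $|p_nq_n|=1$ in $M_n$.

\subsection{The three limits}

\begin{proof}[Proof of Theorem \ref{thm:example}]
\textbf{Step 1: the limit of $M_n$.}
Let $D=\diam(F\times S^1)$. By \eqref{eq:pinch}, every positive level set of $r$ has diameter at most $D$ in $N_n$. The same holds for $\{r=0\}$ by continuity. Therefore
\[
|r(a)-r(b)|\le d_{N_n}(a,b)\le|r(a)-r(b)|+D\quad\text{for all }a,b\in N_n.
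\]
Dividing by $\lambda_n$ gives \eqref{eq:ray}.

\textbf{Step 2: the limit at $q_n$.}
For $r\ge\lambda_n/2$ we have $f_n(r)\ge nA_n/2$ by \eqref{eq:f}. On this region \eqref{eq:pinch} gives
\[
(1-4n^{-2})(dr^2+h)\le dr^2+h_r\le dr^2+h.
\]
The region contains the ball of radius $\lambda_n/2$ about $q_n$ in $N_n$. This proves \eqref{eq:neck}.

\textbf{Step 3: the limit at $p_n$.}
Define
\[
\Psi_n:N_n\to(F/T)\times\bR_+,\qquad \Psi_n[x,(r,\theta),z]=(Tx,r).
\]
The projection $F\times P_n\times S^1\to N_n$ is a submetry, and so is its composition with $\Psi_n$. Hence $\Psi_n$ is a submetry.

Two points in the same fiber of $\Psi_n$ can be written as $[x,(r,\theta),0]$ and $[ax,(r,\theta'),0]$ with $a\in T$. Take $s$ from Lemma \ref{lem:dense}, and represent the first point by $(\psi_n(s)x,(r,\theta+s),s)$. Adding the distances in the three factors, we see that the two points are at distance at most
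\[
\frac{C_1}{n}+\pi f_n(r)+\frac{4\pi}{n}\le\frac{C_1+5\pi+\pi r}{n}.
\]
Since $\Psi_n$ is a submetry, for all $b,b'\in\{r\le R\}$ we get
\[
0\le d_{N_n}(b,b')-|\Psi_n(b)\Psi_n(b')|\le\frac{C_1+5\pi+\pi R}{n}.
\]
Also $\Psi_n$ maps $B(p_n,R)$ onto the ball of radius $R$ about $(Tx_0,0)$. This proves \eqref{eq:tip}.
\end{proof}

\begin{remark}\label{rem:rot}
The rotations of $P_n$ commute with \eqref{eq:action}, so they define an isometric circle action on $M_n$. Its fixed point set is $\{r=0\}$, a copy of $F$ which contains $p_n$ and has diameter at most $D/\lambda_n$. So the examples are rotationally symmetric for large $n$.
\end{remark}

\begin{remark}\label{rem:other}
The same construction gives other tip limits. Replace $P_n$ by a fixed plane $P=(\bR^2,dr^2+f(r)^2d\theta^2)$, with $f$ concave and unbounded. Choose $\lambda_n\to\infty$ with $f(\lambda_n/2)\ge nA_n$. Steps 1 and 2 remain valid. The squared distance in $N_n$ from $[x,y,0]$ to $[x',y',0]$ is
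\[
\min_{s\in\bR}\big(d_F(\psi_n(s)x,x')^2+d_P(e^{is}y,y')^2+s^2\big).
\]
By Lemma \ref{lem:dense}, changing $s$ by at most $4\pi/n$ brings the first distance to within $C_1/n$ of $d_{F/T}(Tx,Tx')$. So the tip limit is $(F/T)\times P'$, where $P'=(P\times S^1)/S^1$.
\end{remark}

\section{Dimension 4, non-negative sectional curvature}

\begin{proof}[Proof of Theorem \ref{thm:dim4}]
By Proposition \ref{prop:GT}, $M_n=(S_n\times P_n\times\bR)/\bR$. Let $H_n\subset\Isom(S_n)$ and $H_n'\subset\Isom(P_n)$ be the closures of the two flows. The group $H_n\times H_n'$ acts isometrically on $M_n$, and the quotient is the metric product
\[
Q_n=(S_n/H_n)\times(P_n/H_n').
\]

For large $n$ the second factor is unbounded. Otherwise $M_n$ would be a non-compact manifold with a cocompact isometry group. It would then contain a line and split off a factor $\bR$. By \eqref{eq:ray} this cannot happen for infinitely many $n$.

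Let $a_n=\diam(S_n/H_n)$. A Killing field on a $2$-sphere has a zero, so $H_n$ fixes a point and $\diam S_n\le2a_n$. The projection
\[
M_n\to(P_n\times\bR)/\bR
\]
is a Riemannian submersion, and its fibers have diameter at most $2a_n$. Its base is a complete surface, with non-negative curvature by O'Neill's formula. If $\lambda_na_n\to0$ along a subsequence, then the limit in \eqref{eq:neck} is a limit of such surfaces, so it has dimension at most $2$. But it has dimension $4$. Hence $\lambda_na_n\ge2c$ for some $c>0$ and all large $n$.

It follows that in both factors of $\lambda_nQ_n$, every point is the end of a minimizing segment of length $c$. So $\lambda_nQ_n$ contains an isometric copy of the square $[0,c]^2$, with a corner at the image of $p_n$. A $\delta$-separated subset of this square lifts to a $\delta$-separated subset of the ball of radius $2c$ about $p_n$ in $\lambda_nM_n$. Such sets pass to the limit. Therefore every tip limit has dimension at least $2$.
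\end{proof}

\section{Dimension at the tip, rotationally symmetric metrics}

In this section we prove Theorem \ref{thm:sym}. We pass to a subsequence along which $(\lambda_nM_n,p_n)$ converges to $(X,p)$. We take further subsequences when needed, and $n$ is always large.

\subsection{The distance from the fixed point set}
The quotient $Y_n=M_n/S^1$ is an Alexandrov space with curvature $\ge-\eps_n$. Since $M_n$ is simply connected, it is orientable, and no finite isotropy group contains a reflection. Hence $\partial Y_n=\Sigma_n$. We use the same letter for a point of $M_n$ and for its image in $Y_n$.

Let $u$ be the distance from $\Sigma_n$, regarded as a function on either space. Choose $z_n\in M_n$ with $|p_nz_n|=4$. Since $\Sigma_n\subset B(p_n,\frac14)$,
\begin{equation}\label{eq:levels}
s_n:=u(p_n)\le\tfrac14,\qquad t_n:=u(q_n)\in[\tfrac34,\tfrac54],\qquad u(z_n)\ge\tfrac{15}4.
\end{equation}
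The set $\{u\le2\}$ lies in $B(p_n,\frac94)$. By \eqref{eq:ray}, each of its points is at distance at most $5$ from $z_n$.

Put $\varphi=\sinh(\sqrt{\eps_n}\,u)/\sqrt{\eps_n}$. By Proposition \ref{prop:concave},
\begin{equation}\label{eq:conc}
(\varphi\circ\gamma)''\le8\eps_n
\end{equation}
along every unit speed minimizing geodesic $\gamma$ of $Y_n$ which lies in $\{u\le7\}$. All the geodesics of $Y_n$ used below lie in this set.

\begin{lem}\label{lem:slope}
Let $y\in Y_n$ with $u(y)\le2$, and let $\gamma:[0,l]\to Y_n$ be a unit speed minimizing geodesic from $y$ to $z_n$. Then
\begin{equation}
u(\gamma(s))\ge u(y)+s/4\quad\text{for }0\le s\le l.
\end{equation}
Moreover, the level sets $\{u=t\}\subset M_n$ are connected for $0<t\le2$.
\end{lem}

\begin{proof}
We have $l\le5$ and $\varphi(z_n)-\varphi(y)\ge u(z_n)-u(y)\ge\frac74$. By \eqref{eq:conc},
\[
\varphi(\gamma(s))-\varphi(y)\ge\frac{7s}{4l}-4\eps_ns(l-s)\ge\Big(\frac7{20}-20\eps_n\Big)s.
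\]
On $\{u\le7\}$ the derivative of $\varphi$ with respect to $u$ lies between $1$ and $\cosh(7\sqrt{\eps_n})$, which tends to $1$. This gives the first statement.

The geodesic $\gamma$ lifts to a minimizing geodesic of $M_n$ starting at any given point over $y$, and $u$ increases at a positive rate along the lift. So $u$ has no critical points in $\{0<u\le2\}\subset M_n$. By the isotopy lemma \cite{Gr}, the level sets are homeomorphic to the unit normal bundle of $\Sigma_n$. This is a circle bundle over a connected manifold, so it is connected.
\end{proof}

\begin{lem}\label{lem:diverge}
Let $b\le2$, and let $\sigma,\tau:[0,b]\to Y_n$ be unit speed geodesics with $u(\sigma(t))=u(\tau(t))=t$. Then
\begin{equation}
|\sigma(b)\tau(b)|\le2\,|\sigma(a)\tau(a)|\quad\text{for }0\le a\le b.
\end{equation}
\end{lem}

\begin{proof}
The function $\ell(t)=|\sigma(t)\tau(t)|$ is Lipschitz. Take $t\in(0,b)$ at which $\ell$ is positive and differentiable. Let $c:[0,\ell]\to Y_n$ be a minimizing geodesic from $\sigma(t)$ to $\tau(t)$. Let $\alpha$ and $\beta$ be the angles which $c$ makes at its two ends with the forward directions of $\sigma$ and $\tau$. The first variation inequality gives
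\[
\ell'(t)\le-\cos\alpha-\cos\beta.
\]

We have $u\le\operatorname{dist}(\sigma(0),\cdot)$, with equality at $\sigma(t)$. The angle between $c$ and the backward direction of $\sigma$ is $\pi-\alpha$. So the first variation inequality also gives $(u\circ c)'(0^+)\le\cos\alpha$. In the same way, $-(u\circ c)'(\ell^-)\le\cos\beta$. Since $u=t$ at both ends of $c$, it follows from \eqref{eq:conc} that
\[
\ell'(t)\le\frac{(\varphi\circ c)'(\ell^-)-(\varphi\circ c)'(0^+)}{\cosh(\sqrt{\eps_n}\,t)}\le8\eps_n\,\ell(t).
\]
At an interior point where $\ell$ is zero and differentiable, $\ell'=0$. Thus $\ell'\le8\eps_n\ell$ almost everywhere, and $\ell(b)\le e^{16\eps_n}\ell(a)\le2\ell(a)$.
\end{proof}

\subsection{The cross sections at $q_n$ and at $p_n$}
Write $L=F\times S^1$, and normalize the coordinate on $\bR$ so that $q\in L\times\{0\}$.

\begin{lem}\label{lem:neck}
After reversing $\bR$ if necessary, the functions $\lambda_n(u-t_n)$ converge under \eqref{eq:neck} to the projection $L\times\bR\to\bR$. The level set $\{u=t_n\}$ has diameter at most $C_2/\lambda_n$, where $C_2=2(\diam L+1)$. There is a closed abelian subgroup $G\subset\Isom(L)$ such that $(\lambda_nY_n,q_n)$ converges to $(L/G)\times\bR$.
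\end{lem}

\begin{proof}
Let $v$ be a limit of the $1$-Lipschitz functions $\lambda_n(u-t_n)$ on $\lambda_nM_n$. Minimizing geodesics to $\Sigma_n$ give, from every point of $L\times\bR$, a ray along which $v$ decreases with unit speed. Lemma \ref{lem:slope} gives a ray along which $v\to+\infty$.

As $L$ is compact, all rays are parallel to the factor $\bR$, and $v$ has bounded oscillation on the slices $L\times\{t\}$. So $v\to+\infty$ at one end, which we take to be the positive one, and all the decreasing rays go to the other end. Therefore $v(x,t)=t+w(x)$ for some function $w$ on $L$. The Lipschitz condition gives
\[
t+w(x)-w(x')\le\sqrt{t^2+|xx'|^2}\quad\text{for all }t.
\]
Letting $t\to\infty$, we see that $w$ is constant. It is zero, because $v(q)=0$.

The level set $\{u=t_n\}$ is connected and contains $q_n$. Suppose that for infinitely many $n$ it is not contained in $B(q_n,(\diam L+1)/\lambda_n)$. Then it meets the boundary of this ball. In the limit we get a point of $L\times\{0\}$ at distance $\diam L+1$ from $q$, which is impossible. This proves the diameter bound.

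Finally, apply Proposition \ref{prop:equiv} to the circle actions. The limit group $G$ is abelian and preserves $v$. So it acts on $L\times\bR$ through isometries of $L$.
\end{proof}

\begin{lem}\label{lem:slab}
The set $E_n=\{s_n\le u\le s_n+\lambda_n^{-1}\}\subset Y_n$ has diameter at most $C_3/\lambda_n$, where $C_3=30C_2+4$.
\end{lem}

\begin{proof}
Let $y,y'\in E_n$ with $|yz_n|\ge|y'z_n|$. Let $\gamma,\gamma'$ be minimizing geodesics from these points to $z_n$. By \eqref{eq:levels} they meet the level set $\{u=t_n\}$, at points $m$ and $m'$. By Lemma \ref{lem:neck}, $|mm'|\le C_2/\lambda_n$.

Let $y''$ and $m''$ be the points of $\gamma$ with $|y''z_n|=|y'z_n|$ and $|m''z_n|=|m'z_n|$. Then $|mm''|\le|mm'|$, so $|m''m'|\le2C_2/\lambda_n$. We also have $|m'z_n|\ge\frac52$ and $|y'z_n|\le5$. Apply the monotonicity of comparison angles at $z_n$ to the isosceles triangles $y''z_ny'$ and $m''z_nm'$. With $\kappa=\sqrt{\eps_n}$, it gives
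\[
\sinh\frac{\kappa|y''y'|}{2}\le\frac{\sinh5\kappa}{\sinh(5\kappa/2)}\,\sinh\frac{\kappa|m''m'|}{2}.
\]
Hence $|y''y'|\le3|m''m'|\le6C_2/\lambda_n$. By Lemma \ref{lem:slope},
\[
|yy''|\le4\big(u(y'')-u(y)\big)\le4\big(|y''y'|+\lambda_n^{-1}\big).
\]
The triangle inequality now gives $|yy'|\le(30C_2+4)/\lambda_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}
We map the set $\{t_n\le u\le t_n+\lambda_n^{-1}\}\subset Y_n$ to $E_n$ as follows. For a point $y$ with $u(y)=t_n+a$, choose a unit speed minimizing geodesic $\sigma_y$ from $\Sigma_n$ to $y$, and put
\[
\Phi_n(y)=\sigma_y(s_n+a).
\]
This map need not be continuous.

Let $u(y)=t_n+a$ and $u(y')=t_n+a'$ with $a\le a'$. Since $u$ is $1$-Lipschitz, $a'-a\le|\Phi_n(y)\Phi_n(y')|$. By Lemma \ref{lem:diverge},
\begin{equation}\label{eq:expand}
\begin{aligned}
|yy'|&\le(a'-a)+|\sigma_y(t_n+a)\,\sigma_{y'}(t_n+a)|\\
&\le(a'-a)+2\,|\sigma_y(s_n+a)\,\sigma_{y'}(s_n+a)|\\
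&\le3(a'-a)+2\,|\Phi_n(y)\Phi_n(y')|\\
&\le5\,|\Phi_n(y)\Phi_n(y')|.
\end{aligned}
\end{equation}

Take a finite $\delta$-separated subset of $(L/G)\times(0,1)$. By Lemma \ref{lem:neck}, its points are limits of points in the domain of $\Phi_n$. Their images lie in $E_n$, and $p_n\in E_n$. By Lemma \ref{lem:slab}, the images lift to points of $M_n$ at distance at most $C_3/\lambda_n$ from $p_n$. Lifting does not decrease distances. By \eqref{eq:expand}, in the limit we obtain a $\delta/5$-separated set with the same number of points in the closed ball of radius $C_3$ about $p\in X$. This holds for every $\delta>0$, so
\begin{equation}\label{eq:LG}
\dim X\ge1+\dim L/G.
\end{equation}

The identity component of $\Isom(F\times S^1)$ is $\Isom_0(F)\times S^1$. The identity component of $G$ is a torus in this group, so it is conjugate to a subgroup of $T\times S^1$. Since $G$ is compact, it has finitely many components. Therefore
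\[
\dim L/G\ge\dim L/(T\times S^1)=\dim F/T.
\]
Together with \eqref{eq:LG}, this proves \eqref{eq:lower}. The equality statement follows from Theorem \ref{thm:example} and Remark \ref{rem:rot}. \qed

\end{document}
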